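\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Igap}{\mathcal{I}_{\mathrm{Gapped}}}
\newcommand{\Icor}{\mathcal{I}_{\mathrm{Gapless}}}
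\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Periodic Table for Corner States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 19K56; Secondary 47B35, 81V99.}
\keywords{Corner states, higher-order topological insulators, Toeplitz algebras, real $K$-theory}

\begin{abstract}
We give a short proof of Hayashi's correspondence between gapped invariants and corner states, and of the resulting periodic table.
It covers the ten Altland--Zirnbauer classes, convex and concave corners of arbitrary slopes, and orthants of any codimension.
It has four ingredients: (1) a partition of unity, (2) a shift along one edge, (3) the half-angle formula and (4) a Schur complement.
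The last of these realizes every corner invariant by a finite-range Hamiltonian, for every one of these corners.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A topological insulator has a spectral gap in the bulk and conducting states on its boundary.
In a higher-order topological insulator the faces are gapped too, and the protected states live on hinges or corners \cite{BBH17}.
For a flat boundary, the invariants are listed in Kitaev's periodic table \cite{Kit09}, and the passage from bulk to boundary is the boundary map of a Toeplitz extension \cite{KRSB02}.
Hayashi carried this approach over to corners, first in the complex symmetry classes \cite{Ha18,Ha19} and then in all ten \cite{Ha21}.

Consider a periodic Hamiltonian $H$ on $\Z^n$ and a corner of codimension $k$, and suppose that the adjacent boundaries of codimension $k-1$ are gapped.
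These gapped operators define a $KO$-class $\Igap(H)$, and the family of Fredholm operators on the corner defines a class $\Icor(H)$.
The main theorem of \cite{Ha21} (Theorems~5.6 and 5.12, with Propositions~3.9 and 4.6)\footnote{Numbers refer to the arXiv version of February 2021.} says that
\begin{equation}\label{eq:main}
\partial\bigl(\Igap(H)\bigr)=\Icor(H)
\end{equation}
for the boundary map $\partial$ of a certain extension, and that $\partial$ is onto.
Together with a construction of examples, this gives Table~\ref{tab:periodic}, which agrees with the classification of extrinsic phases in \cite{Geier18}.

\begin{table}[ht]
\caption{Strong corner invariants in dimension $n$ and codimension $k$. Here $2\Z$ stands for $KO_4(\R)$.}
\label{tab:periodic}
\begin{tabular}{|c|c||cccccccc|}\hline
 & & \multicolumn{8}{c|}{$n-k \bmod 8$}\\
Class & $i$ & 0&1&2&3&4&5&6&7\\ \hline\hline
A   &0&0&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$\\
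AIII&1&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$&0\\ \hline
AI  &0&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$\\
BDI &1&$\Z$&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$\\
D   &2&$\Z_2$&$\Z$&0&0&0&$2\Z$&0&$\Z_2$\\
DIII&3&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$&0\\
AII &4&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$\\
CII &5&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0\\
C   &6&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0\\
CI  &$-1$&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0\\ \hline
\end{tabular}
\end{table}

The last step of the proof in \cite{Ha21} is formal, and the work lies in its four inputs.
The purpose of this paper is to replace each of them by a short direct argument.
The result is Theorem~\ref{thm:main}.
Its proof quotes only general facts of $K$-theory, listed in Sect.~\ref{sec:K}, and no theorem on Toeplitz operators.

The first input is the extension.
It was established separately for convex corners by Park \cite{Pa90}, for concave corners in \cite{Ha19}, and for orthants in \cite[Theorem~4.1]{Ha21}, following Douglas--Howe \cite{DH71}.
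We obtain all three from one formula for the essential norm (Sect.~\ref{sec:norm} and \ref{sec:exact}).
The ideas behind that formula are classical: they are Simonenko's localization on cones \cite{Si67} and the method of limit operators.

The second input is the surjectivity of $\partial$.
It was checked degree by degree on Fredholm operators of index $\pm1$ taken from Jiang \cite{Ji95}, from \cite{Ha19} and from \cite[Example~4.5]{Ha21}.
We use the shift along one edge (Sect.~\ref{sec:shift}), which is a one-sided version of Thiang's edge-travelling operator \cite{Th19} and is close in spirit to Jiang's operator.
Exactness then handles all degrees at once.

The third input is the comparison of $\partial$ with the exponential maps of Atiyah--Singer \cite{AS69}, carried out in the appendix of \cite{Ha21}.
What \eqref{eq:main} needs from it is the half-angle formula (Sect.~\ref{sec:gapless}).

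The fourth input is a supply of Hamiltonians.
In \cite{Ha21} it comes from a table of $64$ tensor products, which in codimension two applies only to the right-angled corner.
We use instead a symmetric form of Higman's linearization trick \cite{Hi40}, known in operator theory as the linear extension of Gohberg and Krupnik (Sect.~\ref{sec:examples}).
It works in the same way in every class and for all slopes, so this part of the theorem is stronger than in \cite{Ha21}.

Appendix~\ref{sec:app}, on which the main theorem does not depend, recomputes the $KO$-groups of the algebras involved and corrects one case in the tables of \cite{Ha21}.
We do not reprove the product formula of \cite{Ha21} or discuss its numerical invariants.

Finally, we mention related work.
Boundary maps for all symmetry classes are treated uniformly in van Daele's picture by Bourne--Kellendonk--Rennie \cite{BKR20}.
For right-angled corners and finite hopping range, a geometric formula for the corner invariant is given in \cite{Ha22}.
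A groupoid framework that includes crystalline symmetries is due to Polo Ojito--Prodan--Stoiber \cite{OPS24}.

\section{Preliminaries}

\subsection{$KO$-Groups via Unitaries}\label{sec:K}
Our $C^*$-algebras and the spaces $l^2(Y)$ are real.
We write $A_\C$ for the complexification of $A$, so that $M_N(A_\C)=M_N(\C)\otimes_\R A$.
Let $\fC$ be the coordinatewise conjugation on $\C^N$.
For even $N$, let $\fJ$ act on consecutive pairs of coordinates by $(z,w)\mapsto(-\bar w,\bar z)$.
For $u\in M_N(A_\C)$ put $u^\tau=\fC u^*\fC^{-1}$ and $u^\sharp=\fJ u^*\fJ^{-1}$, where the conjugations act on the factor $M_N(\C)$.

\begin{table}[ht]
\caption{Symmetry operators in standard form, and the relations $\cR_i$. For odd $i$ there is also the chiral symmetry $\Pi=\diag(1,-1)$, with blocks of equal size.}
\label{tab:AZ}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
Class&$i$&Operator&$\cR_i$&Class&$i$&Operator&$\cR_i$\\ \hline\hline
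A&0&none&$u=u^*$&AIII&1&none&none\\ \hline
AI&0&$\Theta=\fC$&$u=u^*=u^\tau$&BDI&1&$\Theta=\sm{\fC}00{\fC}$&$u^\tau=u^*$\\
D&2&$\Xi=\fC$&$u=u^*=-u^\tau$&DIII&3&$\Theta=\sm0{\fJ}{\fJ}0$&$u^\sharp=u$\\
AII&4&$\Theta=\fJ$&$u=u^*=u^\sharp$&CII&5&$\Theta=\sm{\fJ}00{\fJ}$&$u^\sharp=u^*$\\
C&6&$\Xi=\fJ$&$u=u^*=-u^\sharp$&CI&$-1$&$\Theta=\sm0{\fC}{\fC}0$&$u^\tau=u$\\ \hline
\end{tabular}
\end{table}

In the classes A and AIII, the symbol $KO_i(A)$ is to be read as $K_i(A_\C)$ throughout.
We use two results of Boersema--Loring \cite[Sects.~7 and 8]{BL16}.
\begin{enumerate}
\item[(K1)] For unital $A$, the group $KO_i(A)$ consists of the unitary matrices over $A_\C$ that satisfy the relation $\cR_i$ of Table~\ref{tab:AZ}, modulo homotopy and stabilization by a fixed scalar matrix $I^{(i)}$. (The size is even for even $i$, and a multiple of $4$ for $i=4$.)
Addition is the block sum, and $[u^*]=-[u]$ for odd $i$.
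\item[(K2)] Let $I$ be an ideal of a unital $A$, and let $u$ be such a unitary over $A/I$. Let $a$ be a contraction that lifts $u$ and satisfies $\cR_i$.
The boundary map $\partial_i^{\mathrm{BL}}\colon KO_i(A/I)\to KO_{i-1}(I)$ sends $[u]$ to $[-\exp(\pi\ii a)]$ for even $i$, and to $[WB(a)W^*]$ for odd $i$. Here
\[
B(a)=\begin{pmatrix}2aa^*-1&2a\sqrt{1-a^*a}\\ 2a^*\sqrt{1-aa^*}&1-2a^*a\end{pmatrix},
\]
and $W$ is a scalar unitary that depends only on $i$ and the size.
\end{enumerate}
We put $\partial_i=(-1)^i\partial_i^{\mathrm{BL}}$, which is the sign convention of \cite{Ha21}.

We also use the long exact sequence, stability and the exterior product \cite{Sch93}.
Let $C_d$ be the real group $C^*$-algebra of $\Z^d$. Its complexification is $C(\T^d)$, and
\begin{equation}\label{eq:torus}
KO_{i-1}(C_d)\cong\bigoplus_{j=0}^d KO_{i-1-j}(\R)^{\oplus\binom dj}.
\end{equation}
The summand with $j=d$ is called \emph{strong}.

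\subsection{Corners and Toeplitz Operators}\label{sec:corners}
We consider two kinds of linear forms $f_1,\dots,f_k$ on $\R^k$, with vectors $v_1,\dots,v_k\in\Z^k$.
\begin{itemize}
\item \emph{Orthants}: $k\ge3$, $f_j(x)=x_j$, and $v_j$ is the $j$-th basis vector.
\item \emph{Wedges}: $k=2$, $f_1(x)=x_2-\alpha x_1$ and $f_2(x)=\beta x_1-x_2$ for real numbers $\alpha<\beta$, and $v_1=-v_2=(0,1)$.
\end{itemize}
Any two linearly independent forms on $\R^2$ give a wedge, so infinite slopes are included.
Indeed, take a primitive vector $v$ with $f_1(v)>0>f_2(v)$ as the second basis vector of $\Z^2$, rescale the forms, and choose the sign of the first basis vector so that $\alpha<\beta$.

For $J\subset\{1,\dots,k\}$, let
\[
X_J=\{x\in\Z^k \mid f_l(x)\ge0\text{ for all }l\notin J\}.
\]
We abbreviate $X_{\{j\}}$ and $X_{\{j,l\}}$ to $X_j$ and $X_{jl}$.
A \emph{corner} $X$ is either the convex set $X_1\cap\dots\cap X_k$ or, for a wedge, the concave set $X_1\cup X_2$.

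Let $U_y$ be the translation by $y$ on $l^2(\Z^k)$.
For $Y\subset\Z^k$, let $P_Y$ be the projection onto $l^2(Y)$, and put $T^Y_y=P_YU_yP_Y$.
These operators generate the Toeplitz algebra $\TT(Y)$, whose unit is $P_Y$.

A \emph{polynomial} $w$ is a real linear combination of words in letters $t_y$ $(y\in\Z^k)$, and we write $1$ for $t_0$.
Substituting $T_y^Y$ for $t_y$ gives an operator $w_Y$.
A word describes a walk: it sends $\delta_x$ to the basis vector at the end of the walk from $x$ if all the stops lie in $Y$, and to zero otherwise.
Hence
\begin{equation}\label{eq:local}
w_Y\delta_x\text{ depends only on the part of $Y$ within distance $R$ of $x$,}
\end{equation}
where $R$ depends only on $w$.
We define $\cS\subset\bigoplus_j\TT(X_j)$ to be the closure of the set of tuples $(w_{X_1},\dots,w_{X_k})$.
Theorem~\ref{thm:ext} identifies it with the pull-back algebra used in \cite{Ha21}.
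Finally, put
\[
q_j=1-t_{v_j}t_{-v_j}.
\]
Then $(q_j)_Y$ is the projection onto the sites $x\in Y$ with $x-v_j\notin Y$.
Since $f_l(v_j)\le0$ for $l\ne j$, we have $(q_j)_{X_j}=0$.

\section{The Toeplitz Extension of a Corner}
In this section we construct the extension and show that its boundary maps are onto.
We write $\K=\K(l^2(X))$, and $\equiv$ for equality modulo compact operators.

\subsection{The Essential Norm}\label{sec:norm}
\begin{lemma}\label{lem:limit}
If $|x_r|\to\infty$ and the sets $Y-x_r$ converge pointwise to $Z$, then $\|w_Z\|\le\|w_Y\|_\ess$ for every polynomial $w$.
\end{lemma}
\begin{proof}
For compact $K$, the operators $U_{x_r}^*(w_Y+K)U_{x_r}=w_{Y-x_r}+U_{x_r}^*KU_{x_r}$ converge strongly to $w_Z$.
\end{proof}
Taking $x_r=rv_l$ with $l\ne j$, we obtain $*$-homomorphisms $\pi^j_{l}\colon\TT(X_j)\to\TT(X_{jl})$ with $w_{X_j}\mapsto w_{X_{jl}}$.

\begin{proposition}\label{prop:norm}
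$\|w_X\|_\ess=\max_j\|w_{X_j}\|$ for every polynomial $w$.
\end{proposition}
\begin{proof}
For the inequality $\ge$ we apply Lemma~\ref{lem:limit}.
For an orthant, $X-rv_j\to X_j$.
For a wedge, let
\begin{equation}\label{eq:edge}
b_m=(m,\lceil\alpha m\rceil)\qquad(m\in\Z).
\end{equation}
Let $m\to+\infty$ in the convex case and $m\to-\infty$ in the concave case, along integers for which $f_1(b_m)=\lceil\alpha m\rceil-\alpha m$ decreases to zero or equals zero.
Such integers exist for every real $\alpha$.
Then $f_2(b_m)$ tends to $+\infty$ or $-\infty$, respectively, and so $X-b_m\to\{f_1\ge0\}=X_2$.
The points $(m,\lfloor\beta m\rfloor)$ give $X_1$ in the same way.

For the inequality $\le$, note that $X$ and $X_j$ differ only inside a closed cone $D_j\subset\R^k$.
In the convex case $D_j=\{f_j\le0,\ f_l\ge0\text{ for }l\ne j\}$, and in the concave case these two cones are interchanged.
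As $\bigcap_jD_j=\{0\}$, we may put
\[
\phi_j(x)=\frac{\dist(x,D_j)}{\bigl(\sum_l\dist(x,D_l)^2\bigr)^{1/2}}\quad(x\ne0),\qquad\phi_j(0)=k^{-1/2}.
\]
Away from the origin, $\phi_j$ is continuous and homogeneous of degree zero.
So for fixed $y$ we have $\phi_j(x+y)-\phi_j(x)\to0$ as $|x|\to\infty$, and multiplication by $\phi_j$ commutes with every $w_Y$ modulo compact operators.
Moreover, $\phi_j$ tends to zero at infinity in the $R$-neighborhood of $D_j$.
By \eqref{eq:local}, $w_X-w_{X_j}$ kills every $\delta_x$ outside this neighborhood.
Therefore
\begin{equation}\label{eq:patch}
w_X\phi_j\equiv w_{X_j}\phi_j\equiv\phi_jw_{X_j}.
\end{equation}
Since $\sum_j\phi_j^2=1$, we get $w_X\equiv\sum_j\phi_jw_{X_j}\phi_j$.
The right side is the compression of $\bigoplus_jw_{X_j}$ by the isometry $\xi\mapsto(\phi_j\xi)_j$, so its norm is at most $\max_j\|w_{X_j}\|$.
\end{proof}

\subsection{The Shift along an Edge}\label{sec:shift}
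\begin{lemma}\label{lem:shift}
The algebra $\TT(X)$ contains $\K$, and it contains a partial isometry of Fredholm index $\pm1$.
\end{lemma}
\begin{proof}
Let $g=1-q+q\sigma q$, where
\[
\begin{array}{lll}
q=q_2\cdots q_k,&\sigma=t_{v_1}&\text{for an orthant,}\\
q=q_1,&\sigma=t_{(1,\lfloor\alpha\rfloor)}+t_{(1,\lfloor\alpha\rfloor+1)}&\text{for a wedge.}
\end{array}
\]
For an orthant, put $b_m=mv_1$. For a wedge, let $b_m$ be as in \eqref{eq:edge}.
Then $q_X$ projects onto a set of sites $\{b_m\mid m\in\Lambda\}$, where $\Lambda$ is
\[
\{m\ge0\},\qquad\{m\mid\lceil\alpha m\rceil\le\beta m\},\qquad\{m\mid\lceil\alpha m\rceil-1>\beta m\}
\]
for an orthant, a convex wedge and a concave wedge, respectively.
Up to a finite set, $\Lambda$ is the positive half-line in the first two cases and the negative half-line in the third.

Exactly one of the steps in $\sigma$ leads from $b_m$ to $b_{m+1}$, and no step leads to any other $b_{m'}$.
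So $g_X$ is the direct sum of an identity operator and the compression of the bilateral shift to $l^2(\Lambda)$.
This is a partial isometry of index $\pm1$.

One of $1-g_X^*g_X$ and $1-g_Xg_X^*$ is therefore the projection onto a nonempty finite set of sites.
The projections $T^X_yT^X_{-y}$ onto $X\cap(X+y)$ separate the sites of $X$.
For otherwise $X$ would be invariant under a nonzero translation, whereas $X$ or its complement lies in a cone that contains no line.
Multiplying by these projections and their complements, we find in $\TT(X)$ the projection $p$ onto a single site $x_0$.
The operators $T^X_{x-x_0}\,p\,T^X_{x_0-x'}$ with $x,x'\in X$ are matrix units for $\K$.
\end{proof}

\subsection{The Exact Sequence}\label{sec:exact}
\begin{theorem}\label{thm:ext}
There is an exact sequence
\begin{equation}\label{eq:ext}
0\to\K\to\TT(X)\overset{\gamma}{\to}\cS\to0,\qquad\gamma(w_X)=(w_{X_1},\dots,w_{X_k}).
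\end{equation}
Moreover, $\cS$ consists of all tuples $(a_j)\in\bigoplus_j\TT(X_j)$ such that $\pi^j_l(a_j)=\pi^l_j(a_l)$ for all $j\ne l$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:norm} and Lemma~\ref{lem:shift}, the formula for $\gamma$ defines an isometric isomorphism $\TT(X)/\K\to\cS$.
Every element of $\cS$ satisfies the stated conditions, and it remains to prove the converse.

We first show that $\Ker\pi^j_l$ lies in the ideal generated by $(q_l)_{X_j}=1-ss^*$, where $s$ is the isometry $T^{X_j}_{v_l}$.
For $a\in\TT(X_j)$,
\[
s^{*r}as^r\to P_{X_j}\pi^j_l(a)P_{X_j}\quad\text{in norm as }r\to\infty.
\]
Indeed, if $a$ is a word, the two sides are equal for large $r$, because a walk of bounded size that starts in $X_j+rv_l$ never violates $f_l\ge0$.
Modulo the ideal, $s$ is unitary, so $s^{*r}as^r$ and $a$ have the same norm in the quotient.
If $\pi^j_l(a)=0$, this norm is zero.

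Now let $I_l$ be the ideal of $\cS$ generated by $\gamma((q_l)_X)$. Its elements have vanishing $l$-th coordinate.
Let $(a_1,\dots,a_k)$ satisfy the conditions, and suppose that $a_l=0$ for all $l<j$.
Then $\pi^j_l(a_j)=0$, so $a_j$ lies in the image of each of $I_1,\dots,I_{j-1}$ under the surjection $\cS\to\TT(X_j)$.
An intersection of closed ideals equals their product, so $a_j$ is the $j$-th coordinate of an element of $I_1\cap\dots\cap I_{j-1}$ (of $\cS$, if $j=1$).
Subtracting that element makes the first $j$ coordinates zero.
After $k$ steps we conclude that the tuple lies in $\cS$.
\end{proof}

\subsection{Boundary Maps}
Since $C_d$ is nuclear, \eqref{eq:ext} stays exact after tensoring with $C_d$.
This gives boundary maps
\begin{equation}\label{eq:bdry}
\partial_i\colon KO_i(\cS\otimes C_d)\to KO_{i-1}(\K\otimes C_d)=KO_{i-1}(C_d).
\end{equation}

\begin{proposition}\label{prop:onto}
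The maps \eqref{eq:bdry} are surjective.
For the convex and the concave corner of one wedge, they differ by a sign.
\end{proposition}
\begin{proof}
The projections $1-g_X^*g_X$ and $1-g_Xg_X^*$ have the same class in $KO_0(\TT(X))$, and their ranks differ by one.
So a rank-one projection $p$ has class zero there.
Every element of $KO_*(\K\otimes C_d)$ is an exterior product $[p]\times x$, and hence maps to zero in $KO_*(\TT(X)\otimes C_d)$.
By exactness, $\partial_i$ is onto.

Let $\hat X$ and $\check X$ be the convex and the concave corner, and let $\phi_1,\phi_2$ be the functions for $\hat X$.
Those for $\check X$ are $\phi_2,\phi_1$.
So \eqref{eq:patch} gives
\[
\diag(w_{\hat X},w_{\check X})\equiv O\diag(w_{X_1},w_{X_2})\,O^*
\]
for the unitary $O=\sm{\phi_1}{\phi_2}{-\phi_2}{\phi_1}$.
Thus the sum of the two Busby invariants lifts to a $*$-homomorphism on $\cS$.
The sum of the two extensions is therefore split, and the sum of their boundary maps is zero.
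\end{proof}

\section{Invariants and Corner States in the Ten Symmetry Classes}

\subsection{Setup}
Fix one of the ten classes, with its degree $i$, and let $V=\C^N$ carry the symmetry operators of Table~\ref{tab:AZ}.
As in \cite{Ha21}, we work with this standard form, which a choice of orthonormal basis achieves whenever a gapped Hamiltonian exists.
For odd $i$, the particle-hole symmetry of a real class is a multiple of $\Theta\Pi$ and imposes no further condition.

Let $E\subset M_N(\C)$ be the real subspace of matrices that commute with $\Theta$ and anticommute with $\Xi$ and $\Pi$, as far as these operators are present.
It is closed under adjoints and under products of three elements.
A \emph{symmetric element over $A$} is a self-adjoint element of $E\otimes_\R A\subset M_N(A_\C)$.
An odd continuous real function of a symmetric element is again symmetric.

Let $n\ge k$ and $d=n-k$.
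A \emph{Hamiltonian} is a symmetric element $H$ over $C_n$, acting on $V\otimes_\R l^2(\Z^n)$.
Let $H^c$ and $H_j$ be its compressions to $X\times\Z^d$ and $X_j\times\Z^d$.
Compression is contractive and sends $U_{(y,z)}$ to $T_y\otimes U_z$.
Hence $H^c$ is symmetric over $\TT(X)\otimes C_d$, the tuple $h=(H_1,\dots,H_k)$ is symmetric over $\cS\otimes C_d$, and
\begin{equation}\label{eq:lift}
(\gamma\otimes1)(H^c)=h.
\end{equation}

\begin{assumption}[Spectral Gap Condition]\label{ass:gap}
The operators $H_1,\dots,H_k$ are invertible.
\end{assumption}
Then $h$ is invertible.
By Theorem~\ref{thm:ext}, the Fourier transform of $H^c$ in $\Z^d$ is a norm-continuous family of self-adjoint Fredholm operators over $\T^d$.

\subsection{Gapped Invariants}
Let $h$ be any invertible symmetric element over a unital algebra $A$. Define a unitary $u$ by
\[
u=\sign(h)\oplus1_N\ \ (i=0,4),\qquad u=\sign(h)\ \ (i=2,6),\qquad
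\sign(h)=\sm0{u^*}u0\ \ (i\text{ odd}).
\]
In each entry of Table~\ref{tab:AZ}, the symmetry of $\sign(h)$ is the relation $\cR_i$ for $u$.
We write $[h]=[u]\in KO_i(A)$.
This class is homotopy invariant and additive under direct sums.

Call a class \emph{constant} if it comes from $KO_i(\R)$.
By (K1), every element of $KO_i(A)$ is of the form $[h]$ modulo constant classes: take $h=u$ or $h=\sm0{u^*}u0$ for a representative $u$.
The same recipe, applied to a sum of copies of $I^{(i)}$, gives a self-adjoint unitary $e\in E$ on the same space $V$.

\begin{definition}
Under Assumption~\ref{ass:gap}, $\Igap(H)=[h]\in KO_i(\cS\otimes C_d)$.
\end{definition}

\subsection{Gapless Invariants}\label{sec:gapless}
Let $I$ be an ideal of a unital algebra $A$.
Let $F$ be a symmetric element over $A$ whose image $\dot F$ over $A/I$ is invertible.
Choose an odd continuous function $\chi\colon\R\to[-1,1]$ that equals $\sign$ on the spectrum of $\dot F$.
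Put $G=\chi(F)$ and
\begin{equation}\label{eq:ind}
\Ind F=\begin{cases}[-\exp(\pi\ii G)]&(i\text{ even}),\\
[-W\,\Pi\exp(\pi G\Pi)\,W^*]&(i\text{ odd}).\end{cases}
\end{equation}

\begin{lemma}\label{lem:half}
Formula \eqref{eq:ind} defines an element of $KO_{i-1}(I)$, and $\Ind F=\partial_i[\dot F]$.
\end{lemma}
\begin{proof}
The element $G$ is a symmetric contraction that lifts $\sign(\dot F)$.
For even $i$ the claim is (K2), since the summand $1_N$ contributes only $-\exp(\pi\ii)=1$.

For odd $i$, let $G'=\sin(\pi G/2)=\sm0{a^*}a0$.
This is also a symmetric contraction that lifts $\sign(\dot F)$, so $a^*$ lifts $u^*$ and satisfies $\cR_i$.
As $(G\Pi)^2=-G^2$, we have $\exp(\pi G\Pi)=\cos\pi G+(\sin\pi G)\Pi$. Hence
\[
-\Pi\exp(\pi G\Pi)=-\Pi\cos\pi G+\sin\pi G=\Pi(2G'^2-1)+2G'\sqrt{1-G'^2}=B(a^*).
\]
By (K2) and (K1), $\Ind F=\partial_i^{\mathrm{BL}}[u^*]=\partial_i[u]$.
\end{proof}

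\begin{definition}
Under Assumption~\ref{ass:gap}, $\Icor(H)=\Ind H^c\in KO_{i-1}(C_d)$, taken with respect to the ideal $\K\otimes C_d$.
\end{definition}
This is the invariant of \cite[Sects.~5.3--5.5]{Ha21}.
There the Fredholm family is first deformed to contractions with essential spectrum $\{\pm1\}$, and then the exponentials \eqref{eq:ind} are applied.
The segment from $H^c$ to $\chi(H^c)$ is such a deformation.

\begin{remark}\label{rem:complete}
Let $\B$ be the algebra of bounded operators on $l^2(X)$, and let $\cQ=\B/\K$.
Lemma~\ref{lem:half} for $A=\B\otimes C_d$ shows that $\Ind$ is a homotopy invariant of symmetric Fredholm families, and that it vanishes on invertible ones.
So $\Icor(H)\neq0$ forces a zero mode on the corner at some momentum.

Conversely, two families with the same $\Ind$ become homotopic after constant invertible summands are added.
Indeed, $KO_*(\B\otimes C_d)=0$ by the Eilenberg swindle, so $\partial_i$ is injective on $KO_i(\cQ\otimes C_d)$.
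By (K1), the images of the two families over $\cQ\otimes C_d$ are then stably homotopic.
Lift the homotopy to a path of symmetric elements, and join its ends to the two families by segments.
\end{remark}

\subsection{Construction of Examples}\label{sec:examples}
\begin{proposition}\label{prop:realize}
Modulo constant classes, every element of $KO_i(\cS\otimes C_d)$ equals $\Igap(H)$ for a Hamiltonian $H$ of finite hopping range that satisfies Assumption~\ref{ass:gap}.
\end{proposition}
\begin{proof}
Represent the element, modulo constants, by an invertible symmetric $h$, and take a self-adjoint unitary $e\in E$.
The algebra $\cS\otimes C_d$ is generated by the letters $\gamma(T^X_y)\otimes U_z$ with $(y,z)\in\Z^n$.
These include $1$ and are closed under adjoints.
After a small perturbation,
\[
h=\sum_r\,(m_r\otimes w_r+m_r^*\otimes w_r^*),
\]
a finite sum with $m_r\in E$ and nonempty words $w_r$ in these letters.
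If every $w_r$ is a single letter, replace each letter by the translation $U_{(y,z)}$.
This gives a finite-range Hamiltonian whose tuple of compressions is $h$, as required.

Otherwise some term is $m\otimes w'w''$ with nonempty words $w'$ and $w''$.
On $V\oplus V\oplus V$, consider for $0\le\theta\le1$
\[
h_\theta=\begin{pmatrix}h+\theta^2b^*\rho\,b&\theta b^*\\ \theta b&\rho\end{pmatrix},\qquad
b=\begin{pmatrix}m^*\otimes w'^*\\ e\otimes w''\end{pmatrix},\quad
\rho=-\begin{pmatrix}0&e\\e&0\end{pmatrix}.
\]
Each $h_\theta$ is symmetric.
It is invertible, because $\rho=\rho^{-1}$ and the Schur complement of $\rho$ is $h$.
So $[h_1]=[h_0]=[h]+[\rho]$, and $[\rho]$ is constant.

Now $b^*\rho\,b=-m\otimes w'w''-m^*\otimes(w'w'')^*$, which cancels the chosen term.
Thus $h_1$ is a sum of the same form as $h$, with the word $w'w''$ replaced by the words $w'$, $w''$ and $1$.
The number $\sum_r(\operatorname{length}(w_r)-1)$ has dropped by one, and we finish by induction.
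\end{proof}
In the classes AI and AII, \cite{Ha21} also asks that $H$ have spectrum of both signs. Adding the constant summand $e\oplus(-e)$ arranges this.

\subsection{Correspondence}
\begin{theorem}\label{thm:main}
Let $X\subset\Z^k$ be an orthant, or a convex or concave corner of arbitrary slopes, and let $n\ge k$.
In each of the ten Altland--Zirnbauer classes the following hold.
\begin{enumerate}
\item Every Hamiltonian satisfying Assumption~\ref{ass:gap} obeys
\[
\partial_i\bigl(\Igap(H)\bigr)=\Icor(H).
\]
\item The map $\partial_i$ is onto $KO_{i-1}(C_{n-k})$. The gapless invariants of $H$ at the convex and the concave corner of a wedge are opposite.
\item Every element of $KO_{i-1}(C_{n-k})$ is the gapless invariant of a finite-range Hamiltonian satisfying Assumption~\ref{ass:gap}.
In particular, the strong invariants form the group $KO_{i-1-(n-k)}(\R)$ shown in Table~\ref{tab:periodic}.
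\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{lem:half} for $F=H^c$, by Theorem~\ref{thm:ext} and \eqref{eq:lift}.
Part (2) follows from (1) and Proposition~\ref{prop:onto}.
Constant classes lift to $\TT(X)\otimes C_d$, so $\partial_i$ kills them.
Hence (3) follows from (1), (2), Proposition~\ref{prop:realize} and \eqref{eq:torus}.
\end{proof}

\appendix
\section{$KO$-Groups of the Corner Algebras}\label{sec:app}
In this appendix $KO$ always means real $K$-theory, and $R_*=KO_*(\R)$.
By Lemma~\ref{lem:limit}, each of our algebras maps onto $C_k$, and so has a character that sends all the generators to $1$.
Let $\rKO_*$ be the kernel of the induced map to $R_*$, and put $N_*=\rKO_*(\TT(X))$.

Boundary maps are $R_*$-linear.
Proposition~\ref{prop:onto} therefore gives an exact sequence $0\to N_*\to\rKO_*(\cS)\to R_{*-1}\to0$ of $R_*$-modules.
It splits because the last term is free. Thus
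\[
KO_i(\TT(X))\cong R_i\oplus N_i,\qquad KO_i(\cS)\cong R_i\oplus R_{i-1}\oplus N_i.
\]
To compute $N_*$ we quote the following further facts.
\begin{enumerate}
\item[(a)] For the ordinary Toeplitz algebra $\TT$, the inclusion $A\to\TT\otimes A$ is an isomorphism on $KO_*$ \cite[Proposition~1.5.1]{Sch93}.
Also, $\rKO_*(C_2)=(\Z^2\otimes R_{*-1})\oplus R_{*-2}$, where $y\otimes1=[U_y]$.
\item[(b)] The complex Toeplitz algebra of a half-plane of irrational slope has $K_0=\Z$ and $K_1=0$ \cite{JK88,Xia88}.
\item[(c)] The sequence $KO_{i-1}(A)\overset{\eta}{\to}KO_i(A)\overset{c}{\to}K_i(A_\C)$ is exact, where $\eta$ generates $R_1$ and $c$ is complexification.
We have $\eta^3=0$. The realification $r$ satisfies $rc=2$ and maps $K_2(\C)$ onto $R_2=\Z_2\eta^2$ \cite{Boe02}.
\end{enumerate}
For a wedge, let $L_j=\Z^2\cap\Ker f_j$ and $\Gamma=\Z^2/(L_1\oplus L_2)$.
If $\nu\ge1$ of the two slopes are irrational, then $\Gamma\cong\Z^\nu$.
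Otherwise $\Gamma$ is cyclic of some finite order $t$.

\begin{proposition}
For an orthant, $N_*=0$. For a wedge, $N_*$ is given by Table~\ref{tab:N}.
\end{proposition}

\begin{table}[ht]
\caption{The groups $N_i$ for a wedge.}
\label{tab:N}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$i$&0&1&2&3&4&$5,6,7$\\ \hline\hline
$\nu=1,2$&$\Z^\nu$&$(\Z_2)^\nu$&$(\Z_2)^\nu$&0&$\Z^\nu$&0\\
$t$ odd&$\Z_t$&0&0&0&$\Z_t$&0\\
$t\equiv0\bmod4$&$\Z_t$&$\Z_2$&$(\Z_2)^2$&$\Z_2$&$\Z_t$&0\\
$t\equiv2\bmod4$&$\Z_t$&$\Z_2$&$\Z_4$&$\Z_2$&$\Z_t$&0\\ \hline
\end{tabular}
\end{table}

\begin{proof}
For an orthant, $\TT(X)=\TT^{\otimes k}$ and (a) applies.

For a wedge, the algebra of the half-plane $\{f_j\ge0\}$ has $\rKO_*=L_j\otimes R_{*-1}$.
For a rational slope this is (a), since the algebra is $\TT\otimes C^*(L_j)$.
For an irrational slope, (b) and (c) show that the nilpotent map $\eta$ is onto on $\rKO_*$, so these groups vanish.
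As in \cite{Pa90,Ha21}, we apply the Mayer--Vietoris sequence to the pull-back $\cS$. It gives
\[
0\to(\Gamma\otimes R_i)\oplus R_{i-1}\to\rKO_i(\cS)\to\Tor(\Gamma,R_{i-1})\to0.
\]
In degree one the middle group is $(\Gamma\otimes\Z_2)\oplus\Z$, and $\partial_1$ maps it onto $\Z$.
So $\partial_1$ sends the generator of the summand $\Z$ to $\pm1$.
By linearity, the summand $R_{*-1}$ is then a complement of $N_*$, and dividing by it leaves
\[
0\to\Gamma\otimes R_i\to N_i\to\Tor(\Gamma,R_{i-1})\to0.
\]
This determines $N_i$ except when $i=2$ and $t$ is even, in which case both ends are $\Z_2$.

Consider that case. The same argument gives $\Gamma\otimes K_2(\C)=\Z_t$ for the complex analogue of $N_2$.
By (c), $r$ maps this group onto $\Gamma\otimes R_2\subset N_2$ by reduction modulo $2$.
The kernel of $c$ on $N_2$ is $\eta N_1=\Gamma\otimes R_2$.
For $x\in N_2$ outside this subgroup, $c(x)$ therefore has order two, so $c(x)=t/2$.
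Hence $2x=rc(x)$ is nonzero exactly when $t/2$ is odd.
\end{proof}

\begin{remark}
The rational cases are the familiar $KO$-groups of the real Cuntz algebra $\mathcal O_{t+1}$ \cite{Sch93,Boe02}.
The result agrees with Tables~3--9 of \cite{Ha21}, except in degree two for $t\equiv2\bmod4$.
There we find $KO_2(\cS)\cong(\Z_2)^2\oplus\Z_4$, whereas \cite[Proposition~3.5]{Ha21} has $(\Z_2)^4$.
The proof of Lemma~3.2 there uses that a certain $4\times4$ matrix $V$ lies in $SO(4)$.
But that matrix is symmetric and orthogonal with trace $2$, so its determinant is $-1$.
The correspondence and the periodic table are not affected.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS69} M.~F. Atiyah and I.~M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969), 5--26.
\bibitem{BBH17} W.~A. Benalcazar, B.~A. Bernevig and T.~L. Hughes, \emph{Quantized electric multipole insulators}, Science \textbf{357} (2017), 61--66.
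\bibitem{Boe02} J.~L. Boersema, \emph{Real $C^*$-algebras, united $K$-theory, and the K\"unneth formula}, $K$-Theory \textbf{26} (2002), 345--402.
\bibitem{BL16} J.~L. Boersema and T.~A. Loring, \emph{$K$-theory for real $C^*$-algebras via unitary elements with symmetries}, New York J. Math. \textbf{22} (2016), 1139--1220.
\bibitem{BKR20} C.~Bourne, J.~Kellendonk and A.~Rennie, \emph{The Cayley transform in complex, real and graded $K$-theory}, arXiv:1912.07158.
\bibitem{DH71} R.~G. Douglas and R.~Howe, \emph{On the $C^*$-algebra of Toeplitz operators on the quarter-plane}, Trans. Amer. Math. Soc. \textbf{158} (1971), 203--217.
\bibitem{Geier18} M.~Geier, L.~Trifunovic, M.~Hoskam and P.~W. Brouwer, \emph{Second-order topological insulators and superconductors with an order-two crystalline symmetry}, Phys. Rev. B \textbf{97} (2018), 205135.
\bibitem{Ha18} S.~Hayashi, \emph{Topological invariants and corner states for Hamiltonians on a three-dimensional lattice}, Comm. Math. Phys. \textbf{364} (2018), 343--356.
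\bibitem{Ha19} S.~Hayashi, \emph{Toeplitz operators on concave corners and topologically protected corner states}, Lett. Math. Phys. \textbf{109} (2019), 2223--2254.
\bibitem{Ha21} S.~Hayashi, \emph{Classification of topological invariants related to corner states}, arXiv:2102.12231.
\bibitem{Ha22} S.~Hayashi, \emph{An index theorem for quarter-plane Toeplitz operators via extended symbols and gapped invariants related to corner states}, arXiv:2203.09117.
\bibitem{Hi40} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.
\bibitem{JK88} R.~Ji and J.~Kaminker, \emph{The $K$-theory of Toeplitz extensions}, J. Operator Theory \textbf{19} (1988), 347--354.
\bibitem{Ji95} X.~Jiang, \emph{On Fredholm operators in quarter-plane Toeplitz algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2823--2830.
\bibitem{KRSB02} J.~Kellendonk, T.~Richter and H.~Schulz-Baldes, \emph{Edge current channels and Chern numbers in the integer quantum Hall effect}, Rev. Math. Phys. \textbf{14} (2002), 87--119.
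\bibitem{Kit09} A.~Kitaev, \emph{Periodic table for topological insulators and superconductors}, AIP Conf. Proc. \textbf{1134} (2009), 22--30.
\bibitem{Pa90} E.~Park, \emph{Index theory and Toeplitz algebras on certain cones in $\Z^2$}, J. Operator Theory \textbf{23} (1990), 125--146.
\bibitem{OPS24} D.~Polo Ojito, E.~Prodan and T.~Stoiber, \emph{$C^*$-framework for higher-order bulk-boundary correspondences}, arXiv:2406.04226.
\bibitem{Sch93} H.~Schr\"oder, \emph{$K$-theory for real $C^*$-algebras and applications}, Pitman Res. Notes Math. Ser. 290, Longman, 1993.
\bibitem{Si67} I.~B. Simonenko, \emph{Operators of convolution type in cones}, Mat. Sb. \textbf{74} (1967), 298--313.
\bibitem{Th19} G.~C. Thiang, \emph{Edge-following topological states}, arXiv:1908.09559.
\bibitem{Xia88} J.~Xia, \emph{The $K$-theory and the invertibility of almost periodic Toeplitz operators}, Integral Equations Operator Theory \textbf{11} (1988), 267--286.
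\end{thebibliography}

\end{document}
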